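\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight bounds for colour-balanced spanning forests in complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour half of the edges of $K_n$ red and half blue, and let $F$ be an $n$-vertex forest with maximum degree $\Delta$.
Hollom, Mond and Portier proved that $F$ has a copy in which the numbers of red and blue edges differ by at most $\Delta/2+18$.
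We determine the best possible bound, up to an absolute additive constant, for all $n$ and $\Delta$ and every prescribed number of edges.
In particular, the imbalance is bounded up to $\Delta=(1-1/\sqrt2)n$ for forests and up to $\Delta=(2-\sqrt2)n$ for trees, and both thresholds are sharp.
We also show that, for large $n$, the exact bound $(\Delta-1)/2$ conjectured by Mohr, Pardey and Rautenbach holds whenever $\Delta\ge4$. It fails for each $\Delta\le3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a red--blue colouring of the edges of $K_n$, discrepancy theory looks for a copy of a given graph in which one colour dominates; see \cite{EFLS} for the case of trees.
Zero-sum problems ask instead for a copy in which the two colours are represented as evenly as possible.
Write $+1$ for red and $-1$ for blue, and for a colouring $c:E(K_n)\to\{-1,+1\}$ and a subgraph $H$ let $c(H)=\sum_{uv\in E(H)}c(uv)$.
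The colouring is \emph{balanced} if $c(K_n)=0$, which requires $n\equiv0,1\pmod4$; we assume this congruence throughout.
For an $n$-vertex forest $F$ we study the \emph{imbalance}
\[\mu(F,c)=\min\{|c(F')| : F'\text{ is a copy of }F\text{ in }K_n\}.\]

For a balanced colouring and a forest with maximum degree $\Delta$, results of Caro and Yuster~\cite{CY} give $\mu(F,c)\le2\Delta$.
Mohr, Pardey and Rautenbach improved this to $\Delta+1$, found the optimal bound for spanning stars, and proposed that the same bound holds in general.

\begin{conjecture}[Mohr, Pardey and Rautenbach~\cite{MPR}]
\label{conj}
If $c$ is balanced and $F$ has maximum degree $\Delta$, then $\mu(F,c)\le\frac12(\Delta-1)$.
\end{conjecture}

Pardey and Rautenbach~\cite{PR} obtained $(\frac34+\eps)\Delta+O_\eps(1)$.
The best previous bounds are due to Hollom, Mond and Portier~\cite{HMP}, who proved that $\mu(F,c)\le\frac12\Delta+18$.
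They also showed that the imbalance is $O(1/\eps)$ for $\Delta\le(\frac14-\eps)n$, and at most $(\Delta-\frac n4)_++O(\sqrt n)$ for $\Delta<\frac n2$.
They asked for tight bounds when $\Delta\ge\frac n4$, noting that they had no non-trivial lower bound for $\frac n4\le\Delta<\frac{3n}4$.
We answer this question for the whole range of $\Delta$. From now on,
\[\alpha=1-\tfrac1{\sqrt2}=0.2928\ldots\]

\begin{theorem}
\label{thm:main}
Let $2\le\Delta\le n-1$.
Up to an absolute additive constant, the maximum of $\mu(F,c)$ over all balanced colourings $c$ and all $n$-vertex forests $F$ with maximum degree $\Delta$ is
\[
\begin{cases}
0 & \text{if }\Delta\le\alpha n,\\
\Delta-\alpha n & \text{if }\alpha n\le\Delta\le(\sqrt2-1)n,\\
\frac12\Delta-(\frac32-\sqrt2)n & \text{if }(\sqrt2-1)n\le\Delta\le(2\sqrt2-2)n,\\
\Delta-\frac12n & \text{if }\Delta\ge(2\sqrt2-2)n.
\end{cases}
\]
If $F$ is required to be a tree, then the maximum is $\max\{0,\ \Delta-2\alpha n,\ 2\Delta-\frac32n\}+O(1)$.
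\end{theorem}

Both statements are consequences of a finer result, in which the number of edges is also prescribed. Let
\[\Psi(n,\Delta,e)=\min\{2\Delta-e,\ \ e-2\alpha n,\ \ \Delta-e+(1-2\alpha)n\}.\]

\begin{theorem}
\label{thm:edges}
There is an absolute constant $\kappa$ such that, for every balanced colouring $c$ and every $n$-vertex forest $F$ with $e$ edges and maximum degree $\Delta$,
\begin{equation}
\label{eq:main}
\mu(F,c)\le\max\{\kappa,\ \ 2\Delta-e-\tfrac12n,\ \ \Psi(n,\Delta,e)+6\}.
\end{equation}
For all $2\le\Delta\le e\le n-1$, this bound is attained up to an absolute additive constant.
\end{theorem}

When $\Delta$ is small we can also find the optimal constant.

\begin{theorem}
\label{thm:small}
There is $\eps_0>0$ such that, if $c$ is balanced and $F$ is an $n$-vertex forest with maximum degree $\Delta\le\eps_0n$, then $\mu(F,c)\le2$. If in addition $\Delta=4$, then $\mu(F,c)\le1$.
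\end{theorem}

For infinitely many $n$ there are examples with $\Delta=3$ and $\mu(F,c)=2$.
Together, Theorems~\ref{thm:edges} and~\ref{thm:small} settle Conjecture~\ref{conj} for large $n$ with no additive error.

\begin{corollary}
\label{cor:conj}
There is $n_0$ such that Conjecture~\ref{conj} holds whenever $n\ge n_0$ and $\Delta\ge4$. For each $\Delta\in\{1,2,3\}$ it fails for infinitely many $n$.
\end{corollary}

The proof of Theorem~\ref{thm:edges} begins with the interpolation argument of~\cite{CY,MPR} and with two ideas from~\cite{HMP}: to consider a minimal set of vertices of $F$ whose images fix the sign of the sum, and to exchange one of these vertices with a leaf.
We show that, unless the imbalance is bounded, this set is a single vertex.
This divides $K_n$ into vertices with few blue edges and vertices with few red edges, and we use the division to embed large monochromatic parts of $F$.

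Several related problems have been studied.
Zero-sum spanning paths were treated by Caro, Hansberg, Lauri and Zarb~\cite{CHLZ}, and perfect matchings by Ehard, Mohr and Rautenbach~\cite{EMR} and by Kittipassorn and Sinsap~\cite{KS}.
For $k$ colours, Banerjee and Hollom~\cite{BH} bounded the imbalance of $H$-factors, and Hogan, Scott and Tsarev~\cite{HST} proved a bound of $O(\Delta k^2)$ for spanning forests.

\subsection{Notation and terminology}

The colouring $c$ is always balanced, so the degrees in either colour sum to $\binom n2$.
We write $V=V(K_n)$, $e=e(F)$ and $\mu=\mu(F,c)$, and let $\delta\in\{0,1\}$ be the minimum degree of $F$.
An \emph{embedding} is a bijection $f:V(F)\to V$, and $c(f)$ is the sum of the corresponding copy.
For $x\in V$ and $W\subseteq V$, the numbers of blue and red neighbours of $x$ in $W$ are $b(x,W)$ and $r(x,W)$, and the number of blue edges inside $W$ is $e_B(W)$.
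Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $(x)_+=\max\{x,0\}$.

\section{Preliminaries}
\label{sec:prelim}

We first record what can be said when a set of vertices is divided into two parts.
For a partition $W=A\cup C$ of a subset of $V$, put
\begin{equation}
\label{eq:br}
b=\max_{x\in A}b(x,W),\qquad r=\max_{y\in C}r(y,W),
\end{equation}
where an empty maximum is $0$.

\begin{lemma}
\label{lem:partition}
We have $b+r\ge|W|-n/\sqrt2-1$. If $1\le|C|\le|A|$, then also
\begin{enumerate}
\item $|C|\le b+r$;
\item $b\ge n/4$ if $W=V$, and $b\ge n/4-O(1)$ if $|W|\ge n-100$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume throughout that $|C|\le|A|$.
Counting the edges between the parts gives $|A||C|\le|A|b+|C|r\le|A|(b+r)$, which is (i).
Let $s=|W|-b-r-1$. If $s>0$, then $A$ has at least $s$ vertices, each of red degree at least $s$. Thus $s^2\le\binom n2$, which proves the first statement.

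For (ii), we have $e_B(W)\le|A|b+\binom{|C|}2<|A|b+|C|\frac{n-1}4$.
If $W=V$, then $e_B(W)=n\frac{n-1}4$, so $4b>n-1$ and hence $4b\ge n$.
If $|W|\ge n-100$, then $e_B(W)\ge n^2/4-O(n)$, so $b\ge n/4-O(1)$.
\end{proof}

The next definition is a special case of one in~\cite{HMP}.

\begin{definition}
Suppose that $\mu>0$. A set $M\subseteq V(F)$ is \emph{sign-fixing} if the sign of $c(f)$ depends only on $f|_M$.
\end{definition}

The average of $c(f)$ over all embeddings is $0$, so the empty set is not sign-fixing.
The interpolation argument of~\cite{MPR} takes the following form.

\begin{lemma}
\label{lem:interpolate}
If $D\ge1$ and $\mu>D+\delta$, then the set $L$ of vertices of degree greater than $D$ is sign-fixing.
\end{lemma}

\begin{proof}
Let $\ell$ have degree $\delta$. Two embeddings which agree on $L$ are joined by a sequence of exchanges of $\ell$ with other vertices outside $L$.
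Each exchange alters the sum by at most $2(D+\delta)<2\mu$, and so preserves its sign.
\end{proof}

Let $M$ be a minimal sign-fixing set and let $v\in M$.
By minimality there are an injection $g:M\setminus\{v\}\to V$ and a partition of $W=V\setminus g(M\setminus\{v\})$ into non-empty sets $A$ and $C$ such that every embedding $f$ extending $g$ satisfies
\[c(f)\ge\mu\ \text{ if }f(v)\in A,\qquad c(f)\le-\mu\ \text{ if }f(v)\in C.\]
We call this a \emph{split at $v$}, and define $b$ and $r$ by \eqref{eq:br}.

\begin{lemma}
\label{lem:gap}
Suppose that $M$ omits a vertex $\ell$ of degree $\delta$, that $v$ has $p$ neighbours in $M$, and that $\mu>p+\delta$. Then every split at $v$ satisfies
\[\alpha n-|M|\le b+r\le\deg_F(v)+1+\delta-\mu\le\deg_F(v).\]
\end{lemma}

\begin{proof}
The lower bound is Lemma~\ref{lem:partition}.
For the upper bound, let $x\in A$ and $y\in C$ attain the maxima in \eqref{eq:br}, and let $q\le\deg_F(v)-p$ be the number of neighbours of $v$ outside $M\cup\{\ell\}$.
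Extend $g$ to an embedding $f$ which sends $v$ to $x$, $\ell$ to $y$, and these $q$ neighbours to the vertices $z\in W\setminus\{x,y\}$ with the smallest values of
\[c(xz)-c(yz)=2-2\cdot\mathbf 1[xz\text{ is blue}]-2\cdot\mathbf 1[yz\text{ is red}].\]
If none of the chosen values is $2$, then their sum is at most $0$.
Otherwise all unchosen values are $2$, and the sum is $2q-2(b+r-1)$, the $-1$ accounting for the edge $xy$.
Let $f'$ be $f$ with the images of $v$ and $\ell$ exchanged. Then
\[2\mu\le c(f)-c(f')\le2p+2\delta+2(q+1-b-r)_+.\]
As $\mu>p+\delta$, the last term is positive, and the bound follows.
\end{proof}

Finally, we need two standard facts about minimum degree.

\begin{lemma}
\label{lem:core}
Let $D$ be a positive integer.
\begin{enumerate}
\item A graph on $s\ge D$ vertices with fewer than $\binom{s-D+1}2$ non-edges has a subgraph of minimum degree at least $D$.
\item So does a bipartite graph with parts of sizes $s,s'\ge D$ and fewer than $(s-D+1)(s'-D+1)$ non-edges between them.
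\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree less than $D$.
Each deletion reduces the number of non-edges by at least as much as it reduces the stated threshold.
The threshold therefore stays positive, so the process stops at a non-empty graph.
\end{proof}

\section{Embedding a forest of large maximum degree}
\label{sec:large}

Here we prove \eqref{eq:main}; the matching constructions are in Appendix~\ref{app:lower}.
We may assume that $\mu>\kappa$, where $\kappa\ge1000$ is a sufficiently large constant. In particular, $n>\kappa$.
The first step is a reduction to one vertex.

\begin{lemma}
\label{lem:single}
There is a vertex $v$ of degree at least $5$ such that $\{v\}$ is sign-fixing.
\end{lemma}

\begin{proof}
At most $n/4$ vertices of $F$ have degree at least $5$, and by Lemma~\ref{lem:interpolate} they contain a minimal sign-fixing set $M$.
At least half of the vertices of the forest $F[M]$ have at most two neighbours in $M$.
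By Lemma~\ref{lem:gap} each of these has degree at least $\alpha n-n/4>n/25$ in $F$, so $|M|\le100$.
Lemma~\ref{lem:gap} now applies to every vertex of $M$, and each has degree at least $\alpha n-100\ge n/4$.

Suppose that $|M|\ge2$. Let $v\in M$ have the smallest degree, say $d$, and take a split at $v$.
Interchanging the colours if necessary, assume that $|C|\le|A|$. Then
\[b\ge n/4-O(1)\qquad\text{and}\qquad|C|\le b+r\le d.\]
We will extend $g$ either with $v$ in $A$ and at least $e/2-O(1)$ blue edges, or with $v$ in $C$ and at least $e/2-O(1)$ red edges. Either gives $\mu=O(1)$, a contradiction.

Suppose that $g(u)$ has blue degree at least $\frac{n-1}2$ for some $u\in M\setminus\{v\}$.
Place $v$ at a vertex of $A$ with $b$ blue neighbours in $W$.
As $u$ and $v$ have at most one common neighbour, we can make $n/4-O(1)$ edges at $v$ blue, and then $n/4-O(1)$ further edges at $u$ blue. This suffices.
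So every $g(u)$ has red degree at least $\frac{n-1}2$.
If $|M|\ge3$, then two such vertices give $n/2-O(1)$ red edges in the same way, wherever $v$ is placed.

It remains to treat $M=\{u,v\}$. Let $d'=\deg_F(u)\ge d$.
Root every component of $F-M$, using its neighbour of $u$ as the root if it has one.
Sorting edges by the parity of their depth, we find a star forest in $F-M$ with $s=\lfloor(e-d-d')/2\rfloor$ edges, each joining the centre of a star to one of its children.
None of these children is a neighbour of $u$. Put $h=\lfloor(d+d')/2\rfloor$ and place $v$ in $C$.
After discarding $O(1)$ edges, we can do the following in turn.
\begin{itemize}
\item Place the centres at red neighbours of $g(u)$ in $A$. There are at most $s\le n/2-d$ centres and at least $n/2-|C|-O(1)$ such vertices.
\item Place further neighbours of $u$ at red neighbours of $g(u)$, until $h$ edges at $u$ are red. There is room, since $h+s\le n/2$.
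\item Attach the children to their centres by red edges. Each vertex of $A$ has red degree at least $n-b-O(1)$, and at most $h+2s+2\le n-d+2\le n-b+2$ vertices are placed in all.
\end{itemize}
This gives $h+s-O(1)=e/2-O(1)$ red edges, as required.
\end{proof}

Fix $v$ as in Lemma~\ref{lem:single} and a split $V=A\cup C$ at $v$. By symmetry we may assume that $b\ge r$. Write
\[d=\deg_F(v),\quad m=e-d,\quad a=|A|,\quad\gamma=|C|,\quad\Lambda=\tfrac12(e-\mu).\]
An embedding with $v$ in $A$ has at most $\Lambda$ blue edges, and one with $v$ in $C$ has at most $\Lambda$ red edges.
Our task is to bound the integer $\Lambda$ from below. By Lemmas~\ref{lem:partition} and~\ref{lem:gap},
\begin{equation}
\label{eq:basic}
b\ge n/4\qquad\text{and}\qquad b+r\le d-1.
\end{equation}
Fix $x\in A$ of blue degree $b$, and let $B$ and $R$ be its blue and red neighbourhoods. Put
\[w=|C\cap R|\qquad\text{and}\qquad k=\lfloor n/2\rfloor-b-1.\]
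Placing $v$ at $x$ shows that $\Lambda\ge b$, and so
\begin{equation}
\label{eq:k}
b\le\Lambda<b+k,\qquad k\le b,\qquad|R|-k\ge n/2.
\end{equation}
Moreover,
\begin{equation}
\label{eq:leaves}
\text{every vertex of $C$ has at least $n-2-b-r\ge2k$ blue neighbours in $R$.}
\end{equation}

The next lemma provides the sets into which we will embed. Call $\eta$ \emph{admissible} if either $\eta=0$, or $b\le\alpha n-3$ and $\eta=\lfloor\alpha n-b\rfloor$.

\begin{lemma}
\label{lem:hosts}
We have $\gamma>k$. Let $\eta$ be admissible and put $\theta=k-w+\eta$. There are sets $C_0\subseteq C_1\subseteq C$ and $Z\subseteq R\setminus C$, with $C_0\subseteq R$, such that the following hold.
\begin{enumerate}
\item If $\eta=0$, then $C_1\subseteq B$. If $\eta>0$, then $C_0$ is non-empty and the blue graph on it has minimum degree at least $3\eta$.
\item If $\theta>0$, then $|C_1\cap B|\ge\theta$, every vertex of $C_1$ has at least $\theta$ blue neighbours in $Z$, and every vertex of $C_0\cup Z$ has at least $\theta+3\eta$ blue neighbours in $C_1$.
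\end{enumerate}
\end{lemma}

Its proof consists of edge counts, and is given in Appendix~\ref{app:hosts}.

We turn to the forest $F-v$, which has $m$ edges. Let $N=N_F(v)$ and $T=V(F)\setminus(N\cup\{v\})$.
Root each component of $F-v$, using its vertex of $N$ if it has one. Thus every vertex with a parent lies in $T$.
In each component with an edge, choose the smaller class of the bipartition, taking the class of the root in case of a tie.
Call the chosen vertices \emph{centres} and let $X$ be the set of centres.
Every edge of $F-v$ contains exactly one centre, and no component has more than half of its $T$-vertices in $X$. Hence $\tau=|X\cap T|$ satisfies
\begin{equation}
\label{eq:tau}
2\tau\le\min\{2m,\ n-1-d\}.
\end{equation}
List the centres component by component, starting with the components which meet $X\cap T$, and in order of increasing depth within each component.
If a centre shares a neighbour with an earlier centre, then that neighbour is its parent.
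Finally, let $j$ be the number of vertices of $N$ which are not leaves of $F$.

\begin{lemma}
\label{lem:blue}
The following hold.
\begin{enumerate}
\item If $m\le d$ and $\eta$ is admissible, then $\Lambda\ge b+m-(\tau-\eta)_+$.
\item $\Lambda\ge b+m-|X|$.
\item $\Lambda\ge b+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a subforest of $F-v$ with $s$ edges is embedded in $K_n-x$ with all its edges blue. Let
\[s_1=s-\#\{\text{vertices of $T$ placed in $B$}\},\qquad s_2=s-\#\{\text{vertices of $N$ placed in $R$}\}.\]
Place $v$ at $x$, and put the remaining vertices of $N$ in $B$ until either $N$ or $B$ is exhausted. This shows that
\begin{equation}
\label{eq:count}
\Lambda\ge\min\{b+s_1,\ d+s_2\}.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
Take $\theta,C_0,C_1,Z$ from Lemma~\ref{lem:hosts}.
Let $X_0$ be the shortest initial segment of the list which contains $\min\{\tau,\eta\}$ centres from $T$.
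Each component meeting $X_0$ contains one of these and at most one centre from $N$, so $|X_0|\le2\eta$.
In a subforest $H$ of $F-v$, give the centre $u$ the \emph{weight}
\[\omega(u)=\begin{cases}\deg_H(u)&\text{if }u\in X_0\cup N,\\ \deg_H(u)-1&\text{otherwise.}\end{cases}\]
For $H=F-v$ the total weight is $m-(\tau-\eta)_+$.
By deleting edges, then centres of weight zero, and then isolated vertices, we obtain a subforest $H$ in which all centres have positive weight and the total weight is
\[G=\min\{k,\ m-(\tau-\eta)_+\}.\]
We embed part of $H$ in blue in four steps. Centres and neighbours now refer to $H$.

\emph{Step 1.} Take the centres in $X_0$ and the vertices adjacent to at least two of them.
Each vertex of the latter kind is the parent of a centre in $X_0\cap T$, so there are at most $\eta$ of them.
The forest induced by all these vertices has order at most $3\eta$, and we embed it greedily in $C_0$.

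\emph{Step 2.} Take the next $(\theta)_+$ centres $u$ in turn, or all the remaining ones if there are fewer.
If $u$ shares no neighbour with an earlier centre, place it at an unused vertex of $C_1\cap B$.
Otherwise the shared neighbour is its parent $y$.
If $y$ has not been placed, then it is adjacent to exactly one earlier centre, and we place it at an unused vertex of $Z$ joined in blue to the image of that centre.
Now place $u$ at an unused vertex of $C_1$ joined in blue to the image of $y$.
Lemma~\ref{lem:hosts}(ii) guarantees that all these choices are available.
The centres from Steps 1 and 2 retain all their edges.

\emph{Step 3.} Place the remaining centres at unused vertices of $C\cap R$ for as long as there are any, and discard those left over.
Each centre $u$ placed in this step retains exactly $\omega(u)$ edges, all going to its children.

\emph{Step 4.} Every retained edge not yet embedded joins a centre to an unplaced vertex which lies in no other retained edge.
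Place these vertices greedily in $R$, making the edges blue.

To justify Step 4, charge each centre to itself, and every other vertex to the first centre which retains an edge to it.
A centre $u$ is then charged for at most $\omega(u)+1$ vertices placed in $R$.
This is clear for centres from Steps 1 and 3 and for centres placed in $B$. A centre placed in $R$ in Step 2 is not charged for its parent, so the bound holds for it too.
Hence at most $2G\le2k$ vertices of $R$ are needed, and \eqref{eq:leaves} applies.

Only centres are placed in $B$, so each placed centre $u$ contributes at least $\omega(u)$ to $s_1$.
A centre placed in $R$ in Step 2 lies in $T\setminus X_0$, and contributes $\omega(u)+1$.
If no centre was discarded in Step 3, then $s_1\ge G$.
Otherwise at least $w-\eta$ vertices of $C\cap R$ carry centres, each contributing at least $1$.
Each of the $(\theta)_+$ centres from Step 2, whether in $B$ or in $R$, contributes at least $1$ more.
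So in this case $s_1\ge w-\eta+\theta=k\ge G$.

Every vertex of $N$ that we placed has its own retained edge, so $s_2\ge0$ and $d+s_2\ge e/2>\Lambda$.
Thus \eqref{eq:count} gives $\Lambda\ge b+G$. By \eqref{eq:k} we have $G<k$, and (i) follows.

\medskip\noindent\emph{Proof of (ii).}
Repeat the construction with $\eta=0$, with the weight $\omega(u)=\deg_H(u)-1$ for every centre, and with $G=\min\{k,m-|X|\}$.
Step 1 is empty and Step 2 places all its centres in $B$. No centre is discarded in Step 3, since $\theta+w=k$.
We make one change: the centres from $N$ placed in Step 3, other than the first $r$ of them, retain all of their $\omega(u)+1$ edges.
The number of vertices needed in $R$ is now at most $2k+(k-r)_+$.
As $b\ge n/4$, we have $3k\le n-2-b$, so \eqref{eq:leaves} still applies.

As before, $s_1\ge G$.
A centre from Step 2 has at most one neighbour in $N$, and so contributes at least $\omega(u)$ to $s_2$.
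A centre from Step 3 contributes $\omega(u)$ to $s_2$, except for the at most $r$ centres above, which contribute $\omega(u)-1$.
Hence $d+s_2\ge d+G-r\ge b+G$. So $\Lambda\ge b+G$, and again $G<k$.

\medskip\noindent\emph{Proof of (iii).}
Let $j'=\min\{j,k\}$ and choose $j'$ vertices of $C$.
Extend them greedily to a blue matching with $j'$ edges, as follows.
A chosen vertex in $B$ receives a partner in $R$. A chosen vertex in $R$ receives a partner in $B$ if possible, and in $R$ otherwise.
This can be done by \eqref{eq:leaves}.
If some edge lies inside $R$, then at least $b-r$ vertices of $B$ are covered, each by a different edge.
So at most $k-(b-r)\le r$ edges lie inside $R$.

The forest $F$ has $j'$ disjoint edges between $N$ and $T$. Map them onto this matching, with their ends from $T$ in $R$.
Then $s_1=j'$ and $s_2\ge j'-r$, so $\Lambda\ge b+j'$. Once more \eqref{eq:k} gives $j'<k$, and so $j'=j$.
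\end{proof}

Parts (ii) and (iii) restrict the shape of $F-v$ enough for us to embed it in red.

\begin{lemma}
\label{lem:red}
If $d\le n/2$, then $\Lambda\ge m$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} we have $b+r\le n/2-1$ and $r<n/4\le b$.
Lemma~\ref{lem:partition}(ii), with the colours interchanged, shows that $\gamma<a$. Hence $\gamma\le b+r$ by Lemma~\ref{lem:partition}(i).

We claim that the red graph on $A$ has a subgraph of minimum degree at least $n-2b$.
If $\gamma<b$, then the red graph on $A$ itself has minimum degree at least $a-1-b\ge n-2b$.
Otherwise write $\gamma=b+z$ with $0\le z\le r$.
At least $\gamma(a-r)$ blue edges leave $A$, so $2e_B(A)\le ab-\gamma(a-r)=\gamma r-az$. Now
\[(b-z)^2-(\gamma r-az)=b(b-r)+z(n-3b-r).\]
The right-hand side is linear in $z$. It is positive at $z=0$, and at $z=r$ it equals $(b-r)^2+r(n-2b-2r)>0$.
Thus $2e_B(A)<(b-z)^2$. As $a-(n-2b)=b-z$, the claim follows from Lemma~\ref{lem:core}(i).

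Suppose that $m>\Lambda$.
Choose a subforest $H$ of $F-v$ with $\Lambda+1$ edges and no isolated vertices, having at most one component inside each component of $F-v$.
Exactly $n-1-e$ components of $F-v$ avoid $N$. So, by Lemma~\ref{lem:blue}(iii),
\[|V(H)|\le\Lambda+1+j+(n-1-e)\le2\Lambda-b+n-e=n-b-\mu.\]
A component of $F-v$ with $s\ge2$ vertices has at most $s-2$ non-leaves, and contributes at least $(s-2)/2$ to $m-|X|$.
By Lemma~\ref{lem:blue}(ii), the number of non-leaves of $H$ is therefore at most $2(\Lambda-b)\le n-2b$.
Using the claim, embed the forest they induce in $A$, in red.

For each single-edge component of $H$, place one of its ends in $A$. So far at most $e(H)\le n/2\le a$ vertices have been used, so there is room.
Place $v$ in $C$.
Every remaining vertex of $H$ is a leaf whose neighbour has been placed in $A$.
Each vertex of $A$ has red degree at least $n-1-b\ge|V(H)|+1$, so these leaves can be attached greedily by red edges.
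We obtain an embedding with $v$ in $C$ and more than $\Lambda$ red edges, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
We have $m\le d$. This is clear if $d>n/2$, and otherwise $m\le\Lambda<e/2$ by Lemma~\ref{lem:red}.
Apply Lemma~\ref{lem:blue}(i) with the largest admissible $\eta$, so that $b+\eta\ge\alpha n-3$, and recall that $\mu=d+m-2\Lambda$.
If $\tau\le\eta$, then
\[\mu\le d-m-2b\le2d-e-\tfrac12n.\]
Otherwise
\begin{equation}
\label{eq:last}
\mu\le d-m+2\tau-2\alpha n+6.
\end{equation}
By \eqref{eq:tau}, this is at most both $e-2\alpha n+6$ and $d-e+(1-2\alpha)n+6$.
Also $\mu\le d-m+6=2d-e+6$: for $d\le n/2$ this follows from Lemma~\ref{lem:red}, and for $d>n/2$ it follows from \eqref{eq:last}, since then $2\tau<n/2<2\alpha n$.
Hence $\mu\le\Psi(n,d,e)+6$.
Both of our bounds are non-decreasing in $d$, and $d\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
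We maximise the bound of Theorem~\ref{thm:edges} over $\Delta\le e\le n-1$.
The largest value of $2\Delta-e-\frac n2$ is $\Delta-\frac n2$.
Averaging the first two terms in the definition of $\Psi$, and then the last two, gives
\begin{equation}
\label{eq:psi}
\Psi(n,\Delta,e)\le\min\{\Delta-\alpha n,\ \tfrac12\Delta-(\tfrac32-\sqrt2)n\}.
\end{equation}
Equality holds up to $O(1)$ at $e=\lfloor\min\{\Delta+\alpha n,\frac12(n+\Delta)\}\rfloor$.
Comparing these expressions gives the four ranges.
For trees we have $e=n-1$, and then $(\Psi)_+=(\Delta-2\alpha n)_++O(1)$.
\end{proof}

\section{Embedding a forest of small maximum degree}
\label{sec:small}

To reach the optimal constant we use exchanges of two edges, like those used for paths and matchings in~\cite{CHLZ,EMR}.
A \emph{switch} in $F$ is a tuple $(p,u,u',p')$ of distinct vertices with $pu,p'u'\in E(F)$, where $u$ and $u'$ are either both leaves or adjacent vertices of degree $2$.
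To \emph{flip} it is to exchange the images of $u$ and $u'$.
This replaces one perfect matching on the four image vertices by another, and so changes the sum by $0$, $\pm2$ or $\pm4$.
Flips of vertex-disjoint switches do not affect one another.

\begin{lemma}
\label{lem:active}
There is $\rho>0$ such that, for large $n$ and a uniformly random embedding, flipping a given switch increases the sum with probability at least $\rho$, and decreases it with the same probability.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:partition} to the vertices of blue degree less than $n/20$ and those of red degree less than $n/20$.
Together they number at most $n/\sqrt2+n/10+1$, so at least $n/6$ vertices $x$ have at least $n/20$ neighbours in each colour.
Take such an $x$, two red neighbours $y,y'$ and two blue neighbours $z,z'$.
If $yz'$ is blue, then $c(xy)+c(zz')>c(xz)+c(yz')$. If it is red, then $c(xy')+c(yz')>c(xz')+c(yy')$.
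There are $\Omega(n^5)$ choices of the five vertices, so $\Omega(n^4)$ sets of four vertices carry two perfect matchings with different sums.
The lemma follows, the two probabilities being equal by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $\Delta\ge1$, so that $n\ge1/\eps_0$ is large.
Let $L$ be the set of vertices of degree at least $2$, and let $\lambda$ be the number of vertices adjacent to a leaf.

\paragraph*{Case 1: $|L|\le n/4$ and $\lambda<n/50$.}
Suppose that $\mu>1+\delta$. By Lemma~\ref{lem:interpolate}, $L$ contains a minimal sign-fixing set $M$.
Some vertex of $M$ has at most one neighbour in $M$, and by Lemma~\ref{lem:gap} its degree is at least $n/25$, a contradiction.
So $\mu\le1+\delta\le2$.
If $\Delta=4$, then $F$ has fewer than $4n/50$ leaves, so it has an isolated vertex and $\mu\le1$.

\paragraph*{Case 2: $|L|>n/4$ or $\lambda\ge n/50$.}
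We first find $n/250$ disjoint switches.
If $\lambda\ge n/50$, we simply pair up $\lambda/2$ disjoint pendant edges.
Otherwise, let $S$ consist of the vertices of $L$ which are adjacent to a leaf or have degree at least $3$ in $F[L]$.
Every leaf of $F[L]$ is adjacent to a leaf of $F$, so $|S|\le2\lambda$.
The vertices of $L\setminus S$ have degree $2$ in $F$ and form at most $|S|$ paths.
These contain at least $(|L|-8\lambda)/4\ge n/50$ disjoint paths on four vertices, each of which is a switch.

Let $f$ be a uniformly random embedding, and let $U^+$ and $U^-$ count the switches of our family whose flip increases and decreases the sum, respectively.
The relevant indicators for two disjoint switches have covariance $O(1/n)$, so $U^\pm$ have variance $O(n)$.
By Lemma~\ref{lem:active} and Chebyshev's inequality, $U^+,U^-\ge\rho n/500$ with probability $1-O(1/n)$.

At most $2\Delta n$ ordered pairs of edges of $F$ intersect.
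For two disjoint edges of $F$, the expected product of their colours is $O(1/n)$, since the edges of $K_n$ disjoint from a given edge have sum $O(n)$.
Hence $\mathbb E[c(f)^2]\le2\Delta n+O(n)$.
If $\eps_0$ is small enough, there is therefore an embedding $f$ with
\[U^+,U^-\ge\rho n/500\qquad\text{and}\qquad|c(f)|\le\rho n/1000.\]
Flipping switches one at a time moves the sum towards $0$ in steps of $2$ or $4$, until its absolute value is at most $2$.

Now let $\Delta=4$. We may assume that $e$ is even, and must reach the sum $0$.
We are free to alter $f$ on $O(1)$ vertices first, as this changes each of $c(f)$, $U^+$ and $U^-$ by $O(1)$.

Suppose that some $4$-cycle of $K_n$ has an odd number of red edges.
Place one switch on it so that its flip changes the sum by $-2$.
Use the other switches to bring the sum into $\{0,2\}$, and then flip this one if necessary.

Otherwise every flip changes the sum by $0$ or $\pm4$.
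Also, the number of red edges has the same parity in all triangles, since two triangles with a common edge give a $4$-cycle.
Hence one colour class is the set of all edges between some set $Y$ and $V\setminus Y$.
The number of edges of that colour in a copy of $F$ has the same parity as the number of odd-degree vertices placed in $Y$.
Put a leaf in $Y$ and a vertex of degree $4$ outside $Y$. Exchanging them changes the sum by $2$ modulo $4$.
So we may assume that $4$ divides $c(f)$, and then flips bring the sum to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $4\le\Delta\le\eps_0n$, apply Theorem~\ref{thm:small}.
For $\Delta>\eps_0n$ and $n$ large, all three terms in \eqref{eq:main} are at most $\frac12(\Delta-1)$.
This is clear for $\kappa$, it follows from \eqref{eq:psi} for the third term, and the second is at most $\Delta-\frac n2\le\frac12(\Delta-1)$.

For $\Delta\le2$, any forest with an odd number of edges is a counterexample; this parity obstruction was noted in~\cite{HMP}.
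For $\Delta=3$, let $n=s^2$ with $s\ge4$ even. Colour red the edges between a set $Y$ of size $\frac12(s^2+s)$ and its complement, and colour all other edges blue.
There are $\frac14(s^4-s^2)$ red edges, so the colouring is balanced.
(Colourings of this kind were used against zero-sum cliques in~\cite{CHM}.)
Let $F$ consist of $i$ disjoint copies of $K_{1,3}$ and a perfect matching on the other vertices, so that $e=\frac n2+i$.
All degrees are odd, so the number of red edges in any copy has the parity of $|Y|$.
Every copy therefore has sum congruent to $2|Y|-\frac n2-i$ modulo $4$.
For one of $i=2$ and $i=4$ this residue is $2$, and then $\mu\ge2$.
\end{proof}

\section{Concluding remarks and further work}
\label{sec:conclusion}

Theorem~\ref{thm:edges} identifies the worst forest with given $n$, $\Delta$ and $e$, and only two colourings are needed to show that it is tight.
We do not know whether the same two colourings are extremal for each individual forest.

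\begin{question}
Let $c_0$ and $c_1$ be the colourings of Appendix~\ref{app:lower}. Is it true that
\[\mu(F,c)\le\max\{\mu(F,c_0),\mu(F,c_1)\}+O(1)\]
for every $n$-vertex forest $F$ and every balanced colouring $c$?
\end{question}

The main step would be to replace $\tau$ in Lemma~\ref{lem:blue}(i) by the size of a smallest vertex cover of $F[T]$. Our embedding relies on the centres being independent.

We have not computed $\kappa$, $\eps_0$ or $n_0$. In particular, Conjecture~\ref{conj} remains open for $\Delta\ge4$ and $n<n_0$, where the explicit bounds of~\cite{HMP} still apply.
It would also be interesting to know whether the bound $2$ in Theorem~\ref{thm:small} holds for all $\Delta\le(\alpha-o(1))n$.

\begin{thebibliography}{99}

\bibitem{BH} A.~Banerjee and L.~Hollom. Uniformly balanced $H$-factors in multicoloured complete graphs. arXiv:2601.18789, 2026.

\bibitem{CHLZ} Y.~Caro, A.~Hansberg, J.~Lauri and C.~Zarb. On zero-sum spanning trees and zero-sum connectivity. arXiv:2007.08240, 2020.

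\bibitem{CHM} Y.~Caro, A.~Hansberg and A.~Montejano. Zero-sum $K_m$ over $\mathbb Z$ and the story of $K_4$. \emph{Graphs Combin.} 35:855--865, 2019.

\bibitem{CY} Y.~Caro and R.~Yuster. On zero-sum and almost zero-sum subgraphs over $\mathbb Z$. \emph{Graphs Combin.} 32:49--63, 2016.

\bibitem{EMR} S.~Ehard, E.~Mohr and D.~Rautenbach. Low weight perfect matchings. arXiv:2010.15418, 2020.

\bibitem{EFLS} P.~Erd\H{o}s, Z.~F\"uredi, M.~Loebl and V.~T.~S\'os. Discrepancy of trees. \emph{Studia Sci. Math. Hungar.} 30:47--57, 1995.

\bibitem{HST} E.~Hogan, A.~Scott and D.~Tsarev. Colour-balanced subgraphs. arXiv:2604.09449, 2026.

\bibitem{HMP} L.~Hollom, A.~Mond and J.~Portier. Almost colour-balanced spanning forests in complete graphs. arXiv:2410.06148, 2024.

\bibitem{KS} T.~Kittipassorn and P.~Sinsap. On the existence of zero-sum perfect matchings of complete graphs. arXiv:2011.00862, 2020.

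\bibitem{MPR} E.~Mohr, J.~Pardey and D.~Rautenbach. Zero-sum copies of spanning forests in zero-sum complete graphs. arXiv:2101.11233, 2021.

\bibitem{PR} J.~Pardey and D.~Rautenbach. Efficiently finding low-sum copies of spanning forests in zero-sum complete graphs via conditional expectation. arXiv:2102.10940, 2021.

\end{thebibliography}

\appendix

\section{Appendix: Proof of Lemma \ref{lem:hosts}}
\label{app:hosts}

Let $\Sigma$ be the sum of the red degrees of the vertices of $C$. Summing all red degrees gives
\begin{equation}
\label{eq:sigma}
(n-\gamma)(n-1-b)+\Sigma\le\tbinom n2.
\end{equation}
This rearranges to $\Sigma+\gamma(b+1)\le n(\gamma+b-\frac{n-1}2)$.
Since $\Sigma\le\gamma r\le\gamma b$ and $b+k<\frac{n-1}2$, we obtain $2\Sigma<n(\gamma-k)$.
In particular $\gamma>k$, and \eqref{eq:k} gives
\begin{equation}
\label{eq:sigma2}
\Sigma<(\gamma-k)(|R|-k).
\end{equation}

\paragraph*{Case 1: $\eta=0$.}
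Take $C_0=\varnothing$. If $\theta\le0$, take $C_1=Z=\varnothing$ as well.
Otherwise, the sets $C\cap B$ and $R\setminus C$ have sizes $\theta+(\gamma-k)$ and $\theta+(|R|-k)$, and at most $\Sigma$ edges between them are red.
By \eqref{eq:sigma2} and Lemma~\ref{lem:core}(ii), they have non-empty subsets $C_1$ and $Z$ between which the blue graph has minimum degree at least $\theta$.

\paragraph*{Case 2: $\eta>0$.}
Write $b=(\alpha-\eps)n$, so that $3\le\eta\le\eps n$ and $\eps\le\alpha-\frac14<0.043$. Take $C_1=C$.
If $\gamma\le\alpha n$, then the left-hand side of \eqref{eq:sigma} is at least $n^2/2$, which is impossible. Hence
\begin{equation}
\label{eq:gamma}
\gamma>\alpha n\ge\max\{b,\ k+\eta\},
\end{equation}
where the bound on $k+\eta$ uses $b\ge n/4$. In particular, $|C\cap B|=\gamma-w\ge\theta$.

\emph{The set $C_0$.}
Let $D$ be the larger of $b$ and the greatest minimum degree of a blue subgraph on vertices of $C$.
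Then $D<\gamma$, and Lemma~\ref{lem:core}(i), applied with $D+1$, gives
\[e_B(C)\le\tbinom\gamma2-\tbinom{\gamma-D}2\le D\gamma-\tfrac12D^2.\]
Suppose that $D<b+3\eta$, so that $2D\le n-1$. We claim that
\begin{equation}
\label{eq:D}
n(b+D)-D^2\ge\tbinom n2.
\end{equation}
If $\gamma\le n/2$, this follows from
\[\tfrac12\tbinom n2\le ab+e_B(C)\le nb+\gamma(D-b)-\tfrac12D^2.\]
If $\gamma\ge n/2$, then summing the blue degrees over $C$ gives $2e_B(C)\ge\gamma(n-1-b)-ab=\gamma(n-1)-nb$. Therefore
\[nb-D^2\ge\gamma(n-1-2D)\ge\tfrac n2(n-1-2D),\]
which is again \eqref{eq:D}.
The left-hand side of \eqref{eq:D} increases with $D$ for $D\le n/2$.
At $D=(\alpha+2\eps)n\ge b+3\eta$, since $2\alpha-\alpha^2=\frac12$, it equals
\[\tfrac12n^2-\eps(4\alpha-1+4\eps)n^2\le\tfrac12n^2-0.17\cdot3n<\tbinom n2.\]
This is a contradiction. So there is a non-empty set $C'\subseteq C$ on which the blue graph has minimum degree at least $b+3\eta$.
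The set $C_0=C'\setminus B$ satisfies (i), and each of its vertices has at least $b$ blue neighbours in $C$.

\emph{The set $Z$.}
We may assume that $\theta>0$, so that $\gamma\le b+w<(\frac12+\eps)n$.
Put $\theta^*=\frac n2-\gamma+4\eps n$. Since $w\ge\gamma-b$, we have $\theta^*\ge\theta+3\eta$.
Call $z\in A$ \emph{poor} if $b(z,C)<\theta^*$, and let $p$ be the number of poor vertices. We have
\[\tbinom n2=2e_B(C)+\sum_{z\in A}\bigl(b(z,V)+b(z,C)\bigr).\]
Each term of the sum is at most $2b$, and is at most $b+\theta^*$ if $z$ is poor.
Hence $\Pi=\gamma^2+2ab-\binom n2$ satisfies $\Pi\ge0$ and $\Pi\ge p(b-\theta^*)$. We claim that
\begin{equation}
\label{eq:Pi}
\Pi<(\tfrac12-\alpha)n\,(b-\theta^*).
\end{equation}
Writing $\gamma=\zeta n$, the right-hand side minus the left-hand side is $q(\zeta)n^2-\frac n2$, where
\[q(\zeta)=(\tfrac12-\alpha)(\zeta+\alpha-\tfrac12-5\eps)-\zeta^2-2(1-\zeta)(\alpha-\eps)+\tfrac12.\]
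The function $q$ is concave, and $\alpha\le\zeta\le\frac12+\eps$. At the ends of this interval,
\[q(\alpha)\ge0.0177+0.37\eps,\qquad q(\tfrac12+\eps)\ge0.0177-0.243\eps-3\eps^2.\]
Both values exceed $0.001$ for $\eps<0.043$. As $n>1000$, this proves \eqref{eq:Pi}.

It follows that $b>\theta^*$, which gives the condition on $C_0$ in (ii), and that $p<(\frac12-\alpha)n$.
Let $Z$ be the set of vertices of $R\setminus C$ which are not poor.
Each of them has at least $\theta+3\eta$ blue neighbours in $C$. By \eqref{eq:k},
\[|Z|\ge|R|-w-p\ge k-w+\alpha n\ge\theta+b\ge\theta+r,\]
so every vertex of $C$ has at least $\theta$ blue neighbours in $Z$. \qed

\section{Appendix: The lower bound in Theorem \ref{thm:edges}}
\label{app:lower}

We may assume that $n$ is large. Put $m=e-\Delta$ and $t=n-1-\Delta$, so that $0\le m\le t$.
Start with a star with centre $v$ and $\Delta$ leaves, and let $P$ be a path on the other $t$ vertices.
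List first the edges of a maximum matching of $P$, then the other edges of $P$, and finally an edge from an end of $P$ to a leaf of the star.
Let $F$ consist of the star together with the first $m$ edges of the list.
This forest has $e$ edges and maximum degree $\Delta$.

\paragraph*{The colouring $c_0$.}
This is essentially the construction of~\cite{MPR} for spanning stars.
Divide $V$ as evenly as possible into a red clique and a blue clique.
Colour the edges between them so that the whole colouring is balanced, and so that the red degrees within each clique differ by at most one.
Every vertex then has at most $n/4+O(1)$ edges in one of the two colours.
So in any copy of $F$ the edges at $v$ have a sum of absolute value at least $\Delta-n/2-O(1)$, and
\[\mu(F,c_0)\ge\Delta-\tfrac12n-m-O(1)=2\Delta-e-\tfrac12n-O(1).\]

\paragraph*{The colouring $c_1$.}
Let $S\subseteq V$ be a smallest set which meets at least half of the edges of $K_n$. Then $|S|=\alpha n+O(1)$.
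Colour the edges meeting $S$ blue and the others red.
To balance the colouring we must recolour fewer than $n$ blue edges.
Since $|S|\ge n/4$, we can choose them to form a graph of maximum degree at most $8$ inside $S$.

If $v$ is placed in $S$, then the sum is at most $-(\Delta-16)+m=-(2\Delta-e)+16$.

Suppose that $v$ is placed outside $S$. Every blue edge has an end in $S$.
The star and the $\nu=\min\{m,\lfloor t/2\rfloor\}$ matching edges form a graph in which every vertex other than $v$ has degree at most one, so at most $|S|$ of these edges are blue.
There are $m-\nu$ other edges. The sum is therefore at least
\[e-2(|S|+m-\nu)=\min\{e-2\alpha n,\ \Delta-e+(1-2\alpha)n\}-O(1).\]
Hence $\mu(F,c_1)\ge\Psi(n,\Delta,e)-O(1)$, which completes the proof of Theorem~\ref{thm:edges}. \qed

\end{document}
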